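\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}\newcommand{\Qp}{\Q_p}\newcommand{\Zp}{\Z_p}
\newcommand{\Qpb}{\overline{\Q}_p}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathbf{D}}\newcommand{\NN}{\mathbf{N}}
\newcommand{\nn}{\mathbf{n}}\newcommand{\ba}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}\newcommand{\zz}{\mathbf{z}}\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
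\newcommand{\As}{\mathrm{As}}\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}

\title{$P$-adic Asai $L$-functions of Bianchi modular forms without slope hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi$ be a cuspidal Bianchi eigenform and $p$ a prime split in the base field. With no hypothesis on $\Psi$ at $p$, we show that the left-hand critical values of the Asai $L$-function of $\Psi$, twisted by all characters of $p$-power conductor, are the dual exponentials of a single local Iwasawa cohomology class. This extends work of Loeffler--Williams (ordinary forms) and Deo (small slope) to large and infinite slope. For supersingular elliptic curves it gives bounded plus and minus $p$-adic Asai $L$-functions, characterised by interpolation. The construction combines Siegel units with the $p$-adic Langlands correspondence for $\GL_2(\Qp)$. We also prove a weaker statement at non-split primes.
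\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be an imaginary quadratic field and $\Psi$ a cuspidal Bianchi eigenform over $F$ of weight $(k,k)$, with $k\ge0$. Ghate \cite{Gh} proved the algebraicity of critical values of its Asai $L$-function. When $\Psi$ is ordinary at $p$, Loeffler and Williams \cite{LW} showed that these values are interpolated by a measure on $\Zp^\times$; see also \cite{BGV}. Namikawa \cite{Na} extended this to nearly ordinary forms over CM fields. Deo \cite{Deo} replaced ordinarity by the condition that the $U_p$-eigenvalue has valuation $h<k+1$. He also decomposed the resulting distributions into bounded measures, in certain cases where $p$ splits and $\Psi$ is ordinary at one prime above $p$.

The bound $h<k+1$ is a real barrier: beyond it, a distribution of order $h$ is not determined by its critical values. It already excludes elliptic curves that are supersingular at the primes above $p$, a case left open in \cite[\S6.1]{LW}. If $\Psi$ is supercuspidal at a prime above $p$, there is no non-zero $U_p$-eigenvalue at all.

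The work of Perrin-Riou \cite{PR} and Kato \cite{Ka} suggests what should be true in general. The $L$-values should be the dual exponentials of one class in the Iwasawa cohomology of the local Asai representation, and the various $p$-adic $L$-functions should be coordinates of that class. Such classes usually come from Euler systems, and no Asai Euler system is known for a general Bianchi form. In this paper we construct the local class directly, for every $\Psi$ and every split $p$.

\subsection{Statement of the main theorem}

Fix an isomorphism $\C\cong\Qpb$ and put $\zeta_n=e^{2\pi i/p^n}$. The prime $2$ is allowed. Throughout, $L$ is a sufficiently large finite extension of $\Qp$. Let $\Pi$ be the automorphic representation generated by $\Psi$, and $\varepsilon$ the restriction to $\Q$ of its nebentypus. Let $L^{\As,(p)}(\Pi,\chi,s)$ be the \emph{primitive} Asai $L$-function of \cite[\S2.6]{LW}, with only the Euler factor at $p$ removed.

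Fix an integer $c>1$ coprime to $6p$ and to the conductor of $\Pi$, and a period $\Omega\in\C^\times$. (The natural choice is $2\pi i$ times the period of \cite{LW}; any other choice merely rescales our objects.) For $0\le j\le k$ and $\chi$ of $p$-power conductor, set
\[
 \Lambda(\chi,j)=
 \begin{cases}
 \bigl(c^2-c^{2j-2k}(\chi^2\varepsilon)(c)^{-1}\bigr)\,
 \dfrac{L^{\As,(p)}(\Pi,\chi,j+1)}{(-2\pi i)^{j}\,\Omega}&\text{if }\chi(-1)=(-1)^j,\\[2mm]
 0&\text{otherwise.}
 \end{cases}
\]

Suppose $p=\pp_1\pp_2$ splits in $F$. In \S\ref{sec:local} we use completed cohomology to attach to each $\pp_i$ an irreducible de Rham $L$-representation $V_i$ of $\mathrm{Gal}(\Qpb/\Qp)$.
\begin{itemize}
\item If $\Pi_{\pp_i}$ is nearly ordinary, $V_i$ is the unit-root character, of Hodge--Tate weight $0$.
\item Otherwise $V_i$ is two-dimensional, with Hodge--Tate weights $0$ and $k+1$, and its Weil--Deligne representation is the one attached to $\Pi_{\pp_i}$.
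\end{itemize}
Our normalisation is that of Tate modules, so the cyclotomic character has weight $1$. Put $V=V_1\otimes V_2$, and let $w$ be a basis of the line $\Fil^0\DD_{\dR}(V)$.

A class $\zz\in H^1_{\Iw}(\Qp,V)$ has specialisations $\zz_{n,j}\in H^1(\Qp(\zeta_n),V(-j))$. For $0\le j\le k$, their dual exponentials lie in $\Qp(\zeta_n)\otimes Lw$. For $a\in(\Z/p^n)^\times$, a superscript $(a)$ denotes the image under the map $\Qp(\zeta_n)\otimes L\to\Qpb$ sending $\zeta_n$ to $\zeta_n^a$.

\begin{theorem}\label{thm:main}
Let $\Psi$ be any cuspidal eigenform of weight $(k,k)$, and $p$ any prime split in $F$. There is a class $\zz\in H^1_{\Iw}(\Qp,V)$ such that
\[
 \sum_{a\in(\Z/p^n)^\times}\chi(a)\exp^*(\zz_{n,j})^{(a)}=\Lambda(\chi,j)\,w
\]
for all $n\ge0$, all characters $\chi$ modulo $p^n$, and all $0\le j\le k$.

Let $V^+\subset V$ be the largest subrepresentation with positive Hodge--Tate weights, so that $V^+=0$ if $V$ is irreducible. Then this formula determines the image of $\zz$ in $H^1_{\Iw}(\Qp,V/V^+)$ modulo torsion.
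\end{theorem}

Neither the slope nor the ramification of $\Pi$ at $p$ is restricted, and there is no hypothesis on residual representations.

To pass to distributions, let $\chi$ have conductor $p^r$, put $G(\chi)=\sum_a\chi(a)\zeta_r^a$, and define
\[
 \mathcal E_p(\alpha,\chi,j)=
 \begin{cases}
 \chi(-1)G(\chi)\,(p^j/\alpha)^r&\text{if }r\ge1,\\
 (1-p^j/\alpha)(1-\alpha/p^{j+1})^{-1}&\text{if }r=0.
 \end{cases}
\]
Formulae involving this factor are not asserted when $r=0$ and $\alpha=p^{j+1}$.

\begin{corollary}\label{cor:cris}
Suppose $p$ is odd and split, and $\Pi$ is unramified and not ordinary at $p$. Let $\alpha_i$ be a root of the Hecke polynomial at $\pp_i$, taken to be the unit root if there is one, and put $\alpha=\alpha_1\alpha_2$.
\begin{enumerate}
\item[(i)] The class $\zz$ determines a distribution $L_p^{\As}(\Pi,\alpha_1,\alpha_2)$ on $\Zp^\times$ of order $v_p(\alpha)$, whose value at $\chi(x)x^j$ is $j!\,\mathcal E_p(\alpha,\chi,j)\Lambda(\bar\chi,j)$ for $0\le j\le k$.
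\item[(ii)] These distributions are all linear combinations of the same $\dim V$ bounded measures. The coefficients are distributions depending only on $(V,w)$ and the $\alpha_i$.
\item[(iii)] Suppose $k=0$ and both Hecke polynomials are $X^2+p$. Let $u=1+p$, let $\Phi_m$ be the $m$-th cyclotomic polynomial, and put
\[
 \log^\pm=\prod_{\substack{n\ge2\\(-1)^n=\mp1}}\frac{\Phi_{p^{n-1}}([u])\,\Phi_{p^{n-1}}(u^{-1}[u])}{p^2}.
\]
There are unique bounded measures $L^\pm_p$ on $\Zp^\times$ such that
\[
 \log^\pm(\chi)\,L_p^\pm(\chi)=\Lambda(\bar\chi,0)/G(\bar\chi)
\]
for all $\chi$ of conductor $p^n$ with $n\ge2$ and $(-1)^n=\pm1$.
\end{enumerate}
\end{corollary}

Part (iii) applies to the cusp form of a modular elliptic curve over $F$ with good supersingular reduction at both primes above a split $p\ge5$.

For arbitrary $p$, call a smooth character $\theta$ of $(F\otimes\Qp)^\times$ a \emph{refinement} if the function
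\[
 f_\theta(y)=\theta(y)\,|y|\,\mathbf 1_{\cO_F\otimes\Zp}(y)
\]
lies in the Kirillov model of $\Pi_p$. A $p$-stabilised eigenform with $U_p$-eigenvalue $\alpha\ne0$ gives an unramified refinement with $\theta(p)=\alpha$.

\begin{theorem}\label{thm:fs}
Let $p$ be any prime and $\theta$ any refinement. Put $\alpha=\theta(p)$ and $\theta_0=\theta|_{\Zp^\times}$. There is a distribution on $\Zp^\times$ of order $v_p(\alpha)$ whose value at $\chi(x)x^j$ is $j!\,\mathcal E_p(\alpha,\chi,j)\Lambda(\theta_0\bar\chi,j)$ for $0\le j\le k$.
\end{theorem}

For $p$ odd, $\theta$ unramified and $v_p(\alpha)<k+1$, this is the theorem of \cite{LW,Deo} with $p$ inverted and with the correct Euler factors at the bad primes.

\begin{remark}\label{rem:limits}
The ideal statement would be Theorem \ref{thm:main} for every $p$, with $V$ obtained from the global Galois representation of $\Psi$. We fall short of it in two ways.

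(i) At non-split primes we prove only Theorem \ref{thm:fs}. For $v_p(\alpha)\ge k+1$ that theorem amounts to a growth estimate, and does not single out a distribution.

(ii) If $\Pi_{\pp_i}$ is a principal series or is nearly ordinary, then $V_i$ is determined by $\Pi_{\pp_i}$ and $k$. Classical local-global compatibility at $\pp_i$ (for which see \cite{AHTW}) then identifies $V_i$ with the local restriction of the dual of the Galois representation of $\Psi$, or with its weight $0$ quotient. Passing to this quotient does not affect the dual exponentials above. In the remaining cases the Hodge filtration of $V_i$ involves a parameter, which we read off from completed cohomology. Its agreement with the global parameter is a case of $p$-adic local-global compatibility (compare \cite{Iv} for larger CM fields), which we neither prove nor use.
\end{remark}

\subsection{Outline of the construction}

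Let $N_0=\left(\begin{smallmatrix}1&\Zp\\0&1\end{smallmatrix}\right)\subset\GL_2(F\otimes\Qp)$. An $N_0$-invariant vector in the completed cohomology of the Bianchi manifolds can be restricted to the tower of modular curves $Y_1(Np^r)$, and there it can be paired with Siegel units. This gives a continuous linear form $E$, which is invariant under the Hecke operator $U$ of $\GL_2(\Qp)$. Its values on locally algebraic vectors are Asai $L$-values. This step recasts the Asai--Eisenstein elements of \cite{LW} so that no $U_p$-eigenvalue has to be inverted.

For split $p$, Colmez's theory gives for each $i$ an element $\xi_i$ of the $(\varphi,\Gamma)$-module of $V_i$ whose coefficients are vectors in a Banach representation of $\GL_2(F_{\pp_i})$. The key observation is that the coefficients of $\xi_1\otimes\xi_2$ are $N_0$-invariant, and that applying $U$ to them has the same effect as applying $\psi$. Hence $E(\xi_1\otimes\xi_2)$ is fixed by $\psi$, so it is an Iwasawa cohomology class. Colmez's Kirillov model then computes its dual exponentials.

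The idea of extracting an Iwasawa class from a linear form on completed cohomology is not ours. For $\GL_2/\Q$ and the modular symbol $\{0,\infty\}$ it goes back to Emerton, and it is developed in \cite{CW,EPW,Zh}. The link between $N_0$-invariants and tensor products of $(\varphi,\Gamma)$-modules is modelled on Breuil's mod $p$ functor \cite{Br}.

\section{Preliminaries and notation}

\subsection{Basic notation}

Let $F\subset\C$ have discriminant $-D$. Put $\delta=i\sqrt D$ and $\lambda(x)=(x-\bar x)/\delta$, so that $\lambda:\cO_F\to\Z$ is surjective with kernel $\Z$. Write $F_p=F\otimes\Qp$ and $\cO_p=\cO_F\otimes\Zp$.

Let $\ee_\Q$ be the character of $\A/\Q$ equal to $e^{2\pi ix}$ at infinity. Its component at $p$ sends $p^{-n}$ to $\zeta_n^{-1}$. Put $\ee=\ee_\Q\circ\lambda$. This character of $\A_F/F$ is trivial on $\A$, and $\cO_p$ is self-dual for it. We write
\[
 \nn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
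 \ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
 U=\sum_{b=0}^{p-1}\nn(b)\ba(p).
\]
The operator $U$ acts on the $N_0$-invariants of any representation of $\GL_2(F_p)$, and commutes there with $\ba(\Zp^\times)$.

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in a column vector $x=(X,Y)^t$, with $(gP)(x)=P(g^{-1}x)$. Let $\cP=\cP_k\otimes\overline{\cP}_k$, where the second factor has variables $\bar X,\bar Y$ and the conjugate action. Setting $X=z$, $\bar X=\bar z$ and $Y=\bar Y=1$, we have $(\nn(b)\ba(y)P)(z)=P((z-b)/y)$.

For $0\le j\le k$ and $m=2k-2j$, there is an $\SL_2(\Q)$-equivariant map $\mathrm{CG}_j:\cP_m\to\cP$ with
\[
 \mathrm{CG}_j\bigl((rX+sY)^m\bigr)=\delta^{-j}(X\bar Y-\bar XY)^j(rX+sY)^{k-j}(r\bar X+s\bar Y)^{k-j}.
\]
We put $P_j=\mathrm{CG}_j(Y^m)=\lambda(z)^j$.

\subsection{Bianchi modular forms and the Asai $L$-function}

We identify $\Pi_f=\Pi_p\otimes\Pi^p$ with its Kirillov model for $\ee$, so that
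\[
 (\nn(b)\ba(x)v)(y)=\ee(by)\,v(xy).
\]
We normalise $\Pi$ so that the new vector is $y\mapsto|y|\,c(y\cO_F)$, where $c(-)$ denotes the Hecke eigenvalues of the newform, as in \cite{LW}. Then a scalar $z\in\C^\times$ acts by $(z\bar z)^{-k}$, and a scalar $u\in\widehat\Z^\times$ acts by $\varepsilon(u)^{-1}$. Up to finitely many Euler factors, the Asai $L$-function is $L(\chi^2\varepsilon,2s-2k-2)\sum_n c(n\cO_F)\chi(n)n^{-s}$.

For $\ell\ne p$, write its Euler factor at $\ell$ as $L_\ell(X)$, with $X=\chi(\ell)\ell^{-s}$. Let $K_1(\ell^n)\subset\GL_2(\Z_\ell)$ be the group of matrices with bottom row $(0,1)$ modulo $\ell^n$. For $v\in\Pi_\ell$ fixed by $K_1(\ell^n)$, put
\[
 Z_n(v,X)=\sum_{i\in\Z}v(\ell^i)\ell^{2i}X^i\cdot
 \begin{cases}1&\text{if }n\ge1,\\(1-\varepsilon(\ell)\ell^{2k+2}X^2)^{-1}&\text{if }n=0.\end{cases}
\]

\begin{lemma}\label{lem:test}
$L_\ell(X)$ is a finite $\C[X^{\pm1}]$-linear combination of series $Z_n(v,X)$. If $\Pi_\ell$ is unramified, it is $Z_0$ of the new vector.
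\end{lemma}

\begin{proof}
The last statement is \cite[Proposition 1]{Gh}. In general, $L_\ell$ generates the fractional ideal spanned by Flicker's integrals
\[
 \int_{\nn(\Q_\ell)\backslash\GL_2(\Q_\ell)}W_v(g)\,\Phi((0,1)g)\,|\det g|^{s-1}dg,
\]
where $W_v$ is a Whittaker function and $\Phi$ a Schwartz function; see \cite{Fl} and \cite[\S2.6]{LW}. Every $\Phi$ is a combination of $\GL_2(\Q_\ell)$-translates of the characteristic functions $\Phi_n$ of $(0,1)+\ell^n\Z_\ell^2$, for $n\ge0$. Moving the translation onto $v$ costs a monomial in $X$. For $\Phi=\Phi_n$ we may average $v$ over $K_1(\ell^n)$, and the integral is then a constant multiple of $Z_n(v,X)$.
\end{proof}

\subsection{Modular symbols and completed cohomology}

Let $\Delta_0$ be the group of degree zero divisors on $\mathbf P^1(F)$. To $v\in\Pi_f$ is attached a closed $\cP^*$-valued $1$-form $\omega_v$ on hyperbolic $3$-space, recalled in the appendix. Its periods give $\phi_v\in\Hom(\Delta_0,\cP^*)$, with $\phi_{\gamma v}=\gamma\phi_v$ for $\gamma\in\GL_2(F)$.

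For a tame level $K^p$, put
\[
 \Ht(K^p)^\circ=\Hom_{\GL_2(F)}\bigl(\Delta_0,\ \mathcal C(\GL_2(\A_F^f)/K^p,\cO_L)\bigr),\qquad \Ht(K^p)=\Ht(K^p)^\circ[1/p],
\]
where $\mathcal C$ denotes continuous functions. This is the modular symbol description of Emerton's completed $H^1_c$ \cite{Em}. The group $\GL_2(\A_F^f)$ acts isometrically on $\Ht=\bigcup\Ht(K^p)$ by right translation. Call a vector \emph{algebraic} if, under some open subgroup of $\GL_2(F_p)$, it generates a finite sum of copies of $\cP$.

\begin{proposition}\label{prop:cc}
{\rm(i)} As a representation of $\GL_2(\cO_p)$, the Banach space $\Ht(K^p)$ embeds isometrically in $\mathcal C(\GL_2(\cO_p),L)^d$ for some $d$.

{\rm(ii)} The formula $(v\otimes P)(\mathfrak d)(g)=\langle\phi_{gv}(\mathfrak d),g_pP\rangle$ identifies $\Pi_f\otimes\cP$, equivariantly, with the space of algebraic vectors in $\Ht\otimes_L\Qpb$ on which almost all Hecke operators act as they do on $\Psi$.
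\end{proposition}

\begin{proof}
The set $\GL_2(F)\backslash\GL_2(\A_F^f)/K^p\GL_2(\cO_p)$ is finite, and $\Delta_0$ is finitely generated over every arithmetic subgroup. Restricting to finitely many cosets and generators gives (i).

Let $P\mapsto x_P$ be a map $\cP\to\Ht(K^p)$ equivariant for an open compact subgroup $K_p$. Then $(\mathfrak d,g,P)\mapsto x_{g_p^{-1}P}(\mathfrak d)(g)$ is a classical modular symbol, that is, a class in $H^1_c$ of level $K^pK_p$ with coefficients in $\cP^*$. This process is reversible. By the Eichler--Shimura--Harder theorem \cite{Ha} and strong multiplicity one, the $\Psi$-eigenspace in the direct limit of these groups is a single copy of $\Pi_f$.
\end{proof}

Take $K^p$ to be the tame level of the newform, and fix the new vector of $\Pi^p$. The algebraic vectors in the $\Psi$-eigenspace of $\Ht(K^p)$ form a representation $A=\pi\otimes\cP$, where $\pi$ is an $L$-model of $\Pi_p$. Let $B$ be the closure of $A$.

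Any $v^p\in\Pi^p$ is a linear combination of translates of the new vector. So, after enlarging $L$, the map $x\mapsto v^p\otimes x$ extends to a continuous $\GL_2(F_p)$-equivariant map $B\to\Ht$.

\section{Siegel units and the Eisenstein functional}

In this section and the next, $p$ is any prime.

\subsection{Siegel units}

Let $\cH$ be the upper half-plane. Let $N\ge5$ be divisible by $p$ and coprime to $c$. Let $C_N\in H^1(\Gamma_1(N)\backslash\cH,\Z)$ be the class of $(2\pi i)^{-1}d\log{}_cg_{0,1/N}$, where ${}_cg_{0,1/N}$ is Kato's Siegel unit. Let $F^{(m+2)}_\beta$ be Kato's Eisenstein series $F^{(m+2)}_{0,\beta}$, as in \cite[\S3.2]{LW}. We use three facts.
\begin{enumerate}
\item[(S1)] The corestriction of $C_{Np}$ to $\Gamma_1(N)$ is $C_N$.
\item[(S2)] The corestriction of $C_{Np}$ to $\Gamma_1(N)\cap\Gamma_0(Np)$ is the pullback of $C_N$ by $\tau\mapsto p\tau$.
\item[(S3)] Let $m\ge0$ be even. The classes $\cores(C_{Np^r}\otimes Y^m)\in H^1(\Gamma_1(N),\cP_m(\Z/p^r))$ are compatible. After extending scalars to $\Qpb\cong\C$, their limit is the class of
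\[
 -N^m\bigl(c^2F^{(m+2)}_{1/N}-c^{-m}F^{(m+2)}_{c/N}\bigr)(\tau)\,(X-\tau Y)^m\,d\tau .
\]
\end{enumerate}
The first two are in \cite[\S\S2.11--2.12]{Ka}. The third is Kings' theorem \cite{Ki}, \cite[Theorem 4.4.4]{KLZ}, in the Betti form used in \cite[\S5.2]{LW}.

\subsection{The functional}

Let $M$ be coprime to $pc$, and put $K_1(M)^p=\prod_{\ell\ne p}K_1(\ell^{v_\ell(M)})$. For $x\in\Ht$, let $x^\flat$ be the restriction of $\mathfrak d\mapsto x(\mathfrak d)(1)$ to divisors on $\mathbf P^1(\Q)$. Then $(\gamma x)^\flat=\gamma x^\flat$ for $\gamma\in\GL_2(\Q)$, embedded diagonally in $\GL_2(\A_F^f)$.

Suppose $x$ is integral and fixed by $N_0K_1(M)^p$. By Proposition \ref{prop:cc}(i), $x\bmod p^n$ is fixed by an open subgroup of $\GL_2(F_p)$. Hence, for $r$ large, $x^\flat\bmod p^n$ is fixed by $\Gamma_1(Mp^r)$, and it defines a class in $H^1_c(\Gamma_1(Mp^r)\backslash\cH,\cO_L/p^n)$.

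\begin{definition}
Let $E_M(x)\in\cO_L$ be the element congruent modulo $p^n$, for every $n$, to the Poincar\'e pairing $\langle x^\flat,C_{Mp^r}\rangle_{\Gamma_1(Mp^r)}$ with $r$ large.
\end{definition}

By (S1) this does not depend on $r$. It defines a continuous linear form on the $N_0K_1(M)^p$-invariants of each $\Ht(K^p)$.

\begin{lemma}\label{lem:U}
We have $E_M(Ux)=E_M(x)$.
\end{lemma}

\begin{proof}
Work modulo $p^n$, with $N=Mp^r$ and $r$ large. Put $\Gamma=\Gamma_1(N)$. Let $\Gamma'$ be its subgroup of matrices with upper right entry divisible by $p$, and put $\Gamma''=\ba(p)^{-1}\Gamma'\ba(p)=\Gamma\cap\Gamma_0(Np)$.

Away from $p$, the rational matrices $\nn(b)\ba(p)$ lie in $K_1(M)^p$. Hence $(Ux)^\flat=\sum_b\nn(b)\ba(p)x^\flat$, which is the corestriction of $\ba(p)x^\flat$ from $\Gamma'$ to $\Gamma$. By the projection formula and (S2),
\[
 \langle(Ux)^\flat,C_N\rangle_\Gamma=\langle\ba(p)x^\flat,C_N\rangle_{\Gamma'}
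 =\langle x^\flat,\ba(p)^*C_N\rangle_{\Gamma''}=\langle x^\flat,C_{Np}\rangle_{\Gamma_1(Np)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:E}
There is a continuous linear form $E:B^{N_0}\to L$ with $E\circ U=E$ and the following property. Let $0\le j\le k$, and let $v\in\Pi_p^{N_0}$ satisfy $v(uy)=\chi(u)v(y)$ for all $u\in\Zp^\times$. Suppose that the rational function $Z_p(v,s)=\sum_iv(p^i)p^{i(2-s)}$ of $p^{-s}$ is regular at $s=j+1$. Then
\[
 E(v\otimes P_j)=j!\,\Lambda(\chi,j)\,Z_p(v,j+1).
\]
\end{theorem}

\begin{proof}
Let $v^p=\otimes v_\ell$ be fixed by $K_1(M)^p$, and put $v'=v^p\otimes v$. This vector is fixed by $\Gamma_1(N)$, where $N=Mp^{r_0}$ with $r_0$ large. Let $m=2k-2j$.

We have $(v'\otimes P_j)^\flat=\langle\mathrm{CG}_j^*\phi_{v'},Y^m\rangle$. After scaling to make everything integral, the projection formula shows that $E_M(v'\otimes P_j)$ is congruent modulo $p^r$ to the pairing of $\mathrm{CG}_j^*\phi_{v'}$ with $\cores(C_{Np^r}\otimes Y^m)$. So (S3) and Theorem \ref{thm:integral} of the appendix give
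\begin{equation}\label{eq:EM}
 E_M(v'\otimes P_j)=C\,\frac{j!}{(-2\pi i)^j}\,\bigl(c^2\mathcal D_1(j+1)-c^{-m}\mathcal D_c(j+1)\bigr).
\end{equation}
Here $C\ne0$ depends only on $\Pi$, and $\mathcal D_u$ is the Dirichlet series \eqref{eq:D} for $v'$.

An element of $\Gamma_0(N)$ with upper left entry $d$ acts on $v_\ell$, for $\ell\mid M$, as the scalar matrix $d^{-1}$. It acts on $v$ as $d^{-1}\ba(d^2)$. Hence it multiplies $v'$ by $(\chi^2\varepsilon)(d)$, and the Dirichlet series factors as
\[
 \mathcal D_u(s)=(\chi^2\varepsilon)(u)^{-1}\bigl(1+(-1)^j\chi(-1)\bigr)\,Z_p(v,s)\prod_{\ell\ne p}Z_{v_\ell(M)}\bigl(v_\ell,\chi(\ell)\ell^{-s}\bigr).
\]

By Lemma \ref{lem:test}, $L^{\As,(p)}(\Pi,\chi,s)$ is a finite linear combination of such products over $\ell\ne p$, each multiplied by $\chi(q)q^{-s}$ for some positive rational $q\in\Zp^\times$. The coefficients and the triples $(M,v^p,q)$ do not depend on $\chi$. Each $M$ is supported on the bad primes of $\Pi$, so is coprime to $c$.

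The operator $q^{-1}\ba(q)$, with $\ba(q)\in\GL_2(F_p)$ and $q^{-1}\in L$, multiplies $v\otimes P_j$ by $\chi(q)q^{-j-1}$. We therefore define $E$ as the same linear combination of the forms
\[
 x\longmapsto(2C\Omega)^{-1}q^{-1}E_M\bigl(v^p\otimes\ba(q)x\bigr).
\]
It is $U$-invariant by Lemma \ref{lem:U}, and \eqref{eq:EM} gives the stated values.
\end{proof}

\section{Refinements of finite slope}\label{sec:fs}

\begin{proof}[Proof of Theorem \ref{thm:fs}]
Define a linear map $J$ on locally polynomial functions of degree $\le k$ on $\Zp$ as follows. For $g$ locally constant, put
\[
 J\bigl(g(x)x^j\bigr)=f_{\theta,g}\otimes P_j,\qquad
 f_{\theta,g}(y)=\theta(y)|y|\int_{\cO_p}g(\lambda(z))\,\ee(yz)\,dz,
\]
where $\cO_p$ has volume $1$. For $b\in\cO_p$ we have
\[
 (\nn(b)\ba(p^n)f_\theta)(y)=\alpha^n\,\theta(y)|y|\int_{b+p^n\cO_p}\ee(yz)\,dz.
\]
So, if $\lambda(b_0)=a$, then
\begin{equation}\label{eq:J}
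 J\Bigl(\mathbf 1_{a+p^n\Zp}(x)\bigl(\tfrac{x-a}{p^n}\bigr)^j\Bigr)=\alpha^{-n}\sum_{b=0}^{p^n-1}\nn(b_0+b)\ba(p^n)\,(f_\theta\otimes P_j).
\end{equation}
Thus $J$ takes values in $A^{N_0}$. As $B$ is unitary, the vectors \eqref{eq:J} have norm $O(p^{nh})$, where $h=v_p(\alpha)$.

It follows that $E\circ J$ extends to a distribution of order $h$. For $h<k+1$ this is the theorem of Amice--V\'elu and Vi\v sik. For $h\ge k+1$, use the wavelet basis of the space of $C^h$ functions \cite[\S I.5]{CoF}, and extend by zero on the basis vectors of degree $>k$.

Now take $g=\chi$, extended by zero to $\Zp$. Then $f_{\theta,\chi}(uy)=(\theta_0\bar\chi)(u)f_{\theta,\chi}(y)$, and
\[
 f_{\theta,\chi}(p^i)=\alpha^ip^{-2i}\int_{\Zp^\times}\chi(x)\,\ee_\Q(p^ix)\,dx.
\]
If $\chi$ has conductor $p^r>1$, the integral is $p^{-r}\chi(-1)G(\chi)$ for $i=-r$, and zero otherwise. If $\chi=1$, it is $1-p^{-1}$ for $i\ge0$, it is $-p^{-1}$ for $i=-1$, and it is zero otherwise. In both cases $Z_p(f_{\theta,\chi},j+1)=\mathcal E_p(\alpha,\chi,j)$, and Theorem \ref{thm:E} concludes the proof.
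\end{proof}

\section{$(\varphi,\Gamma)$-modules at a split prime}\label{sec:local}

From now on $p$ splits. We have $F_p=\Qp\times\Qp$ and $\GL_2(F_p)=G_1\times G_2$. Moreover $\lambda(z_1,z_2)=z_1/\delta_1+z_2/\delta_2$, with $\delta_1=-\delta_2=\delta\in\Zp^\times$.

Write $A=A_1\otimes A_2$, where $A_i=\pi_i\otimes\cP_k$ is absolutely irreducible. We use the Kirillov model of $\pi_i$ for the character $x\mapsto\ee_\Q(x/\delta_i)$. We call $\pi_i$ \emph{nearly ordinary} if this model contains $\theta(y)|y|\mathbf 1_{\Zp}(y)$ for a smooth character $\theta$ with $\theta(p)$ a unit.

\subsection{Separating the two primes}

Choose non-zero vectors $x_i^0\in A_i$. Let $B_1$ be the closure in $B$ of $A_1\otimes x_2^0\cong A_1$, and define $B_2$ similarly. An irreducible unitary Banach representation of $\GL_2(\Qp)$ is called \emph{ordinary} if it is a subquotient of the parabolic induction of a unitary character.

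\begin{proposition}\label{prop:sep}
\begin{enumerate}
\item[(i)] $B_i$ is an admissible unitary representation of $G_i$, and its subspace of algebraic vectors (for $\cP_k$) is $A_i$.
\item[(ii)] The inclusion of $A$ in $B$ extends to a continuous map $B_1\widehat\otimes B_2\to B$.
\item[(iii)] If $\pi_i$ is not nearly ordinary, then $B_i$ is absolutely irreducible and non-ordinary.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $i=1$.

(i) The vector $x_2^0$ generates a finite-dimensional representation of $\GL_2(\Zp)$. Let $S$ be the space of its matrix coefficients. Proposition \ref{prop:cc}(i) embeds $B_1$ in $\mathcal C(\GL_2(\Zp),L)^d\otimes S$, so $B_1$ is admissible.

By continuity, every $x\in B_1$ is killed by the annihilator $I$ of $x^0_2$ in $L[G_2]$, and so is algebraic for $G_2$. If $x$ is also algebraic for $G_1$, then $x\in A$ by Proposition \ref{prop:cc}(ii). By Schur's lemma, the vectors of $A$ killed by $I$ are those of $A_1\otimes x_2^0$. This proves (i). Since $A_1$ is dense, it also shows that every continuous $G_1$-endomorphism of $B_1$ is a scalar.

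We now use two results of Pa\v sk\=unas and Tung \cite[Theorem 1.1 and the discussion after Theorem 1.3]{PT}, valid for every $p$. Fix a central character. First, each block of the category of locally finite smooth $\cO_L$-torsion representations is anti-equivalent to the category of pseudo-compact modules over a ring which is finite over its centre. Second, an absolutely irreducible non-ordinary admissible unitary representation has no non-split extensions with other irreducible ones.

Let $B_1^\circ$ be the unit ball of $B_1$. As $B_1$ has only scalar endomorphisms, $B_1/B_1^\circ$ lies in one block, and the centre of that block acts through $\cO_L$. The corresponding module is finitely generated by admissibility, so it is finite over $\cO_L$. Therefore $B_1^\circ/p$ and $B_1$ have finite length. Enlarge $L$ so that the irreducible subquotients of $B_1$ are absolutely irreducible. As $B_1$ is indecomposable, they are either all ordinary or all isomorphic.

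(ii) Any $x_2\in A_2$ lies in $L[G_2]x_2^0$, so $x_1\mapsto x_1\otimes x_2$ is continuous for the norm of $B_1$. The same holds with the indices exchanged. Choose $y_1,\dots,y_r\in A_1\cap B_1^\circ$ generating $B_1^\circ/p$. Their $\cO_L[G_1]$-span is dense in $B_1^\circ$. So for all $x_1\in A_1\cap B_1^\circ$ and $x_2\in A_2$ we have
\[
 \|x_1\otimes x_2\|\le\max_s\|y_s\otimes x_2\|\le C\|x_2\|_{B_2},
\]
with $C$ independent of $x_1$ and $x_2$.

(iii) Let $Q$ be an irreducible quotient of $B_1$. Then $A_1$ embeds in $Q$, being dense in $B_1$ and irreducible.

Suppose $Q$ is ordinary. If it is a twist of the continuous Steinberg representation, then $A_1$ is a unitary twist of the smooth Steinberg representation, because $\SL_2(\Zp)$-finite continuous functions on $\mathbf P^1(\Qp)$ are locally constant. Otherwise $Q$ is induced from a unitary character of the lower triangular Borel subgroup. Frobenius reciprocity then embeds $\pi_1$ in the unnormalised smooth induction of a character whose value $\theta(y)$ at $\ba(y)$ is a unit. If $\pi_1$ were special we would have $v_p(\theta(p))=1+k/2$. So $\pi_1$ is the whole induction, and contains the characteristic function of $\nn(\Zp)$ in the big cell. In both cases $\pi_1$ is nearly ordinary, contrary to hypothesis.

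Hence $Q$ is non-ordinary, and $B_1$ has a closed subrepresentation isomorphic to $Q$. This subrepresentation has non-zero algebraic vectors. By (i) it contains $A_1$, so it equals $B_1$.
\end{proof}

\subsection{Colmez's Kirillov model}

For an $L$-representation $W$ of $\mathrm{Gal}(\Qpb/\Qp)$, let $\DD^\dagger(W)\subset\DD(W)$ be its $(\varphi,\Gamma)$-modules. We use the variable $T$, the operator $\psi$, and the elements $\sigma_u\in\Gamma$ for $u\in\Zp^\times$. Put $L_n=\Qp(\zeta_n)\otimes L$.

Let $W$ be de Rham with non-negative weights. For $y\in\DD^\dagger(W)$ and $n\gg0$, substituting $T=\zeta_ne^{t/p^n}-1$ defines
\[
 \varphi^{-n}(y)\in\Fil^0\bigl(L_n((t))\otimes\DD_{\dR}(W)\bigr)\subset L_n[[t]]\otimes\DD_{\dR}(W).
\]
These maps are $\Gamma$-equivariant and compatible with tensor products, and
\begin{equation}\label{eq:trace}
 \varphi^{-n}\circ\psi=p^{-1}\,\mathrm{Tr}_{L_{n+1}/L_n}\circ\varphi^{-n-1}.
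\end{equation}
We write $\iota_n(y)$ for $\varphi^{-n}(y)$ modulo $t^{k+1}L_n[[t]]\otimes\DD_{\dR}(W)$.

\begin{theorem}[Colmez; Colmez--Dospinescu--Pa\v sk\=unas]\label{thm:colmez}
Let $Q$ be an absolutely irreducible, non-ordinary, admissible unitary representation of $\GL_2(\Qp)$ containing $\pi_i\otimes\cP_k$. There is an absolutely irreducible two-dimensional de Rham representation $W$, with weights $0,k+1$ and Weil--Deligne representation attached to $\pi_i$, and a linear map $R:Q^*\to\DD^\dagger(W)$, with the following properties.
\begin{enumerate}
\item[(a)] $R$ is continuous on the unit ball for the weak topologies. Its image spans $\DD^\dagger(W)$, and is contained in $\DD^{(0,r]}(W)$ for some $r>0$.
\item[(b)] For $b\in\Zp$ and $u\in\Zp^\times$ we have
\[
 R(\nn(b)\mu)=(1+T)^bR(\mu),\qquad R(\ba(u)\mu)=\sigma_uR(\mu),\qquad R(\ba(p)^{-1}\mu)=\psi R(\mu).
\]
\item[(c)] For $n\gg0$, every linear form on $Q^*$ which factors through $\iota_n\circ R$ is evaluation at an algebraic vector of $Q$.
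\end{enumerate}
\end{theorem}

Here $Q=\Pi(W^*(1))$ by \cite[Theorem 1.1]{CDP}, so that $Q^*=\DD(W)^\natural\boxtimes\mathbf P^1$, and $R$ is $\mathrm{Res}_{\Zp}$. For (a), (b) and the de Rham property see \cite{Co}, summarised in \cite[\S\S1.2, 1.3, 4.6]{Do}. For the Weil--Deligne representation see \cite[Theorem 1.3]{CDP}. Part (c) is the duality formula for the compactly supported part of the Kirillov model: see \cite[\S VI.5, Proposition VI.5.12]{Co}, \cite[\S4.6]{Do} or \cite[\S4.3]{CW}. We will recover the exact form of this duality from (b).

\subsection{Universal elements}

Let $\mathcal B$ be an $L$-Banach space and $(e_s)$ a basis of $\DD^\dagger(W)$. A \emph{$\mathcal B$-valued element} of $\DD^\dagger(W)$ is a formal sum
\[
 \xi=\sum_s\sum_{m\in\Z}b_{s,m}T^me_s,\qquad b_{s,m}\in\mathcal B,\quad\|b_{s,m}\|\le C\min(1,p^{rm}),
\]
for some $C,r>0$. Bounded operators on $\mathcal B$, and linear forms $\mu\in\mathcal B^*$, are applied to $\xi$ coefficient by coefficient. The bound has three immediate consequences.
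\begin{itemize}
\item The map $\mu\mapsto\mu(\xi)\in\DD^\dagger(W)$ is continuous on the unit ball of $\mathcal B^*$ for the weak topologies.
\item For $n\gg0$ the series defining $\iota_n(\xi)$ converges, and $\mu(\iota_n\xi)=\iota_n\mu(\xi)$.
\item The product of a $\mathcal B$-valued element of $\DD^\dagger(W)$ and a $\mathcal B'$-valued element of $\DD^\dagger(W')$ is a $\mathcal B\widehat\otimes\mathcal B'$-valued element of $\DD^\dagger(W\otimes W')$. This product is compatible with $\iota_n$.
\end{itemize}

\begin{proposition}\label{prop:xi}
For $i=1,2$ there are a representation $V_i$ as described in the introduction, a basis $w_i$ of $\Fil^0\DD_{\dR}(V_i)$, and a $B_i$-valued element $\xi_i$ of $\DD^\dagger(V_i)$, with the following properties. For $\mu\in B_i^*$, $b\in\Zp$ and $u\in\Zp^\times$,
\begin{equation}\label{eq:equiv}
 \mu(\nn(-b)\xi_i)=(1+T)^{b/\delta_i}\mu(\xi_i),\quad
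 \mu(\ba(u)^{-1}\xi_i)=\sigma_u\mu(\xi_i),\quad
 \mu(\ba(p)\xi_i)=\psi\mu(\xi_i).
\end{equation}
For $n\gg0$ and $a\in(\Z/p^n)^\times$,
\begin{equation}\label{eq:iota}
 \iota_n(\xi_i)^{(a)}=p^n\,\mathbf 1_{ap^{-n}+\Zp}\otimes\exp\Bigl(\frac{tz}{\delta_ip^n}\Bigr)\cdot w_i \pmod{t^{k+1}}.
\end{equation}
\end{proposition}

\begin{proof}
We first construct $\xi_i$ satisfying \eqref{eq:equiv}, such that $\iota_n(\xi_i)$ is non-zero and has coefficients in $A_i$ for $n\gg0$.

Suppose $\pi_i$ is not nearly ordinary. Apply Theorem \ref{thm:colmez} to $Q=B_i$, and put $V_i=W$. By (a), each Laurent coefficient of $\sigma_{1/\delta_i}R(\mu)$ is weakly continuous in $\mu$ on the unit ball. By Schikhof duality it is therefore of the form $\mu(b_{s,m})$, with $b_{s,m}\in B_i$. For each $\mu$ we have $|\mu(b_{s,m})|=O(\min(1,p^{rm}))$, so the Banach--Steinhaus theorem gives the same bound for $\|b_{s,m}\|$. This defines $\xi_i$, and \eqref{eq:equiv} follows from (b).

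By (c) and Proposition \ref{prop:sep}(i), $\iota_n(\xi_i)$ has coefficients in $A_i$. It is non-zero because the image of $R$ contains a basis of $\DD^\dagger(V_i)$, and for $n\gg0$ the image of a basis under $\varphi^{-n}$ generates $\Fil^0(L_n((t))\otimes\DD_{\dR}(V_i))$.

Suppose instead that $\pi_i$ is nearly ordinary, with character $\theta$. Let $V_i$ be the character whose $(\varphi,\Gamma)$-module has a basis $e$ with $\varphi e=\theta(p)^{-1}e$ and $\sigma_ue=\theta(u)^{-1}e$. For $g$ locally constant on $\Zp$ and $j\le k$, put
\[
 J\bigl(g(z)z^j\bigr)=\Bigl(y\mapsto\theta(y)|y|\int_{\Zp}g(x)\,\ee_\Q(xy/\delta_i)\,dx\Bigr)\otimes z^j .
\]
Then $\nn(b)\ba(x)J(f)=\theta(x)J\bigl(f((z-b)/x)\bigr)$ for $b\in\Zp$ and $0\ne x\in\Zp$, where $f$ is extended by zero. Since $\theta(p)$ is a unit, the argument of \S\ref{sec:fs} extends $J$ to a continuous map $\mathcal C(\Zp,L)\to B_i$. The element $\xi_i=J\bigl((1+T)^{z/\delta_i}\bigr)e$ has the required properties.

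It remains to deduce \eqref{eq:iota}. Since the weights of $V_i$ lie in $\{0,k+1\}$, the element $\iota_n(\xi_i)^{(a)}$ is a multiple of $w_i$. Its coefficient $x_n^{(a)}(z,t)$ is a polynomial in $z$ and $t$, taken modulo $t^{k+1}$, with coefficients in $\pi_i\otimes\Qpb$. The first relation in \eqref{eq:equiv} gives
\[
 \nn(-b)\,x^{(a)}_n=\zeta_n^{ab/\delta_i}\,e^{tb/\delta_ip^n}\,x_n^{(a)}.
\]
For small $b$, the matrix $\nn(-b)$ acts only through $z\mapsto z+b$. Hence $x_n^{(a)}=f_n^{(a)}(y;t)\otimes e^{tz/\delta_ip^n}$, where $y$ is the Kirillov variable. The relation for general $b$ then says that $f_n^{(a)}$ is supported on $y\in ap^{-n}+\Zp$.

The second relation gives $f_n^{(a)}(y/u;t)=f_n^{(au)}(y;ut)$. Taking $u$ close to $1$ shows that $f_n^{(a)}$ does not depend on $t$. Taking $u$ arbitrary then shows that $f_n^{(a)}=c_n\mathbf 1_{ap^{-n}+\Zp}$, with $c_n\neq0$ independent of $a$.

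Finally, the third relation and \eqref{eq:trace} give $\ba(p)x_n^{(a)}=p^{-1}\sum_{a'}x_{n+1}^{(a')}$, the sum being over the lifts $a'$ of $a$. So $c_{n+1}=pc_n$. Enlarging $L$ and rescaling $w_i$, we obtain $c_n=p^n$.
\end{proof}

\section{The $p$-adic Asai $L$-function}

Since we may rescale $\zz$, we can assume $w=w_1\otimes w_2$.

\subsection{Constructing the class}

Let $\xi=\xi_1\otimes\xi_2$. This is a $B_1\widehat\otimes B_2$-valued element of $\DD^\dagger(V)$.

\begin{lemma}\label{lem:key}
The coefficients of $\xi$ are fixed by $N_0$, and $\psi\,\mu(\xi)=\mu(U\xi)$ for all $\mu\in(B_1\widehat\otimes B_2)^*$.
\end{lemma}

\begin{proof}
The forms $\mu_1\otimes\mu_2$ with $\|\mu_i\|\le1$ span a weakly dense $\cO_L$-submodule of the unit ball of the dual, and $\psi$ is weakly continuous. So it suffices to test both assertions against such forms. Put $y_i=\mu_i(\xi_i)$.

For $b\in\Zp$, \eqref{eq:equiv} gives $\mu(\nn(b)\xi)=(1+T)^{-b/\delta}y_1\otimes(1+T)^{b/\delta}y_2=\mu(\xi)$. This is the first assertion. It also gives
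\[
 \mu(U\xi)=\sum_{b=0}^{p-1}\psi\bigl((1+T)^{-b/\delta}y_1\bigr)\otimes\psi\bigl((1+T)^{b/\delta}y_2\bigr).
\]
The numbers $b/\delta$ represent $\Zp/p$, so $y_1=\sum_b(1+T)^{b/\delta}\varphi\psi\bigl((1+T)^{-b/\delta}y_1\bigr)$. Tensor this with $y_2$, and use the identity $\psi(\varphi(y)\otimes y')=y\otimes\psi(y')$. We find that $\psi(y_1\otimes y_2)$ is the displayed sum.
\end{proof}

By Proposition \ref{prop:sep}(ii), $E$ pulls back to a continuous $U$-invariant form on $(B_1\widehat\otimes B_2)^{N_0}$. We can therefore apply it to the coefficients of $\xi$.

\begin{definition}
Put $\zz=E(\xi)\in\DD^\dagger(V)$.
\end{definition}

By the Hahn--Banach theorem, $E$ extends to a continuous form $\mu$ on $B_1\widehat\otimes B_2$. Lemma \ref{lem:key} then gives
\[
 \psi(\zz)=\mu(U\xi)=E(U\xi)=E(\xi)=\zz.
\]
Fontaine's isomorphism $\DD(V)^{\psi=1}\cong H^1_{\Iw}(\Qp,V)$ \cite[Th\'eor\`eme II.1.3]{CC} makes $\zz$ an Iwasawa cohomology class.

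\subsection{Interpolation of critical values}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reciprocity law of Cherbonnier and Colmez \cite[Th\'eor\`eme IV.2.1]{CC} states that, for $n\gg0$, the element $\exp^*(\zz_{n,j})$ is the coefficient of $t^j$ in $p^{-n}\varphi^{-n}(\zz)$. Multiplying the two formulae \eqref{eq:iota} gives
\[
 \iota_n(\xi)^{(a)}=p^{2n}\,\mathbf 1_{ap^{-n}+\cO_p}\otimes\exp\bigl(t\lambda(z)/p^n\bigr)\cdot w .
\]
Hence, for $0\le j\le k$,
\[
 \exp^*(\zz_{n,j})^{(a)}=\frac{p^{n(1-j)}}{j!}\,E\bigl(\mathbf 1_{ap^{-n}+\cO_p}\otimes P_j\bigr)\,w.
\]
The vector $v=\sum_a\chi(a)\mathbf 1_{ap^{-n}+\cO_p}$ satisfies the hypotheses of Theorem \ref{thm:E}, and $Z_p(v,j+1)=p^{-n(1-j)}$. This proves the formula for $n\gg0$. It follows for all $n$, because $\exp^*$ takes corestriction to trace.

The difference of two classes satisfying the formula has $\exp^*=0$ at every level, so all its specialisations with $j=0$ lie in $H^1_g$. The representation $V/V^+$ has non-negative weights, and no non-zero subrepresentation with positive weights. For such a representation, Berger's theorem on universal norms \cite{Be05} says that a class lying in $H^1_g$ at every level is torsion.
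\end{proof}

\subsection{Distributions and bounded measures}

\begin{proof}[Proof of Corollary \ref{cor:cris}]
Here $V_i$ is crystalline, and the eigenvalues of $\varphi$ on $\DD_{\cris}(V_i)$ are the inverses of the permitted roots $\alpha_i$. Let $\eta_i$ be a non-zero linear form on $\DD_{\cris}(V_i)$ with $\eta_i\circ\varphi=\alpha_i^{-1}\eta_i$. If $\dim V_i=2$, then $\Fil^0$ is not $\varphi$-stable, since otherwise weak admissibility would give a unit root. So we may normalise by $\eta_i(w_i)=1$. Put $\eta=\eta_1\otimes\eta_2$.

The representation $V$ has no trivial quotient, since a comparison of weights shows that $V_2\not\cong V_1^*$. By \cite[Theorem A.3]{Be03}, $\zz$ therefore lies in the Wach module $\NN(V)$. Since the weights are non-negative, we have $\NN(V)\subset\varphi^*\NN(V)\subset\mathcal R^+\otimes\DD_{\cris}(V)$, where $\mathcal R^+$ is the ring of analytic functions on the open unit disc.

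(i) Apply $\eta$ to a basis of the Wach module of a lattice in $V$. The resulting vector $\mathbf f$ of functions satisfies $\mathbf f=\alpha^{-1}M\varphi(\mathbf f)$, for a matrix $M$ over $\cO_L[[T]]$. So its entries are $O(\log^{v_p(\alpha)})$. Hence $\eta(\zz)$ is the Amice transform of a distribution $\nu$ on $\Zp$ of order $v_p(\alpha)$, and $\psi\nu=\alpha^{-1}\nu$. We let $L_p^{\As}(\Pi,\alpha_1,\alpha_2)$ be its restriction to $\Zp^\times$.

By \eqref{eq:trace}, the reciprocity law and the condition $\varphi^{-n}(\zz)\in\Fil^0$ now hold for all $n\ge1$. Applying $\eta$, we get
\[
 \exp^*(\zz_{n,j})^{(a)}=\frac{\alpha^n}{j!\,p^{n(j+1)}}\Bigl(\int_{\Zp}\zeta_n^{ax}x^j\,d\nu\Bigr)w.
\]
If $\chi$ has conductor $p^n>1$, sum this against $\bar\chi(a)$, and use $G(\chi)G(\bar\chi)=\chi(-1)p^n$. If $\chi=1$, take $n=1$, and use $\sum_a\zeta_1^{ax}=p\mathbf 1_{p\Zp}(x)-1$ together with $\int_{p\Zp}x^jd\nu=(p^j/\alpha)\int_{\Zp}x^jd\nu$. In both cases Theorem \ref{thm:main} gives the stated value.

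(ii) The restriction of $\nu$ to $\Zp^\times$ has transform $\eta((1-\varphi)\zz)$, and $(1-\varphi)\zz\in(\varphi^*\NN(V))^{\psi=0}$. This module is free of rank $\dim V$ over the ring $\cO_L[[\Zp^\times]][1/p]$ of bounded measures \cite[Theorem 3.5]{LLZ}. Following \cite{LLZ}, take the coordinates of $(1-\varphi)\zz$ in a basis.

(iii) We adapt Pollack's argument \cite{Po}. We have $\varphi^2=-p^{-1}$ on $\DD_{\cris}(V_i)$, which has basis $w_i,\varphi w_i$. Write
\[
 \zz=f^+\,w_1\otimes w_2+p\,f^-\,\varphi w_1\otimes\varphi w_2+(\text{mixed terms}).
\]
The functions $f^\pm$ are linear combinations of the four functions $\eta(\zz)$. So they are the transforms of distributions $\nu^\pm$ of order $1$.

The condition $\varphi^{-n}(\zz)\in\Fil^0$ forces the coefficient of $\varphi w_1\otimes\varphi w_2$ in $\varphi^{-n}(\zz)$ to be divisible by $t^2$. Hence $f^\pm(\zeta_ne^{t/p^n}-1)\equiv0\bmod t^2$ when $(-1)^n=\mp1$. For these $n$, the distribution $\nu^\pm$ therefore vanishes on $\chi(x)$ and on $\chi(x)x$, for all $\chi$ of conductor $p^n$.

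These characters include all the zeros of $\log^\pm$, which are simple. Thus $\nu^\pm|_{\Zp^\times}=\log^\pm\cdot L_p^\pm$, with $L_p^\pm$ analytic on weight space. Now $\log^\pm$ is a product of two of Pollack's half-logarithms, each of which grows exactly like $\log^{1/2}$ \cite[\S4]{Po}. So $L_p^\pm$ is bounded.

When $(-1)^n=\pm1$, the reciprocity law reads $\exp^*(\zz_{n,0})=f^\pm(\zeta_n-1)\,w$. Summing against $\bar\chi$ gives $G(\bar\chi)\nu^\pm(\chi)=\Lambda(\bar\chi,0)$, as required. Finally, each disc of weight space contains infinitely many such $\chi$, and $\log^\pm(\chi)\ne0$ for all of them. A non-zero bounded function on a disc has finitely many zeros, so $L_p^\pm$ is unique.
\end{proof}

\begin{remark}
Theorem \ref{thm:E} holds at every prime. What is missing at a non-split prime is a $B$-valued element $\xi$ of the $(\varphi,\Gamma)$-module of the tensor induction, satisfying Lemma \ref{lem:key} and the formula for $\iota_n(\xi)$. The appearance of tensor inductions in the mod $p$ results of \cite{BHHMS} suggests that such an element exists, but we cannot prove this.
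\end{remark}

\appendix
\section{An integral formula}

The formula below is a version of the results of Ghate \cite{Gh}, Lanphier--Skogman \cite{LS} and \cite[Appendix A]{LW}. We need its exact dependence on $j$ in our conventions, so we give a direct proof. Fix $0\le j\le k$, and put $m=2k-2j$ and $\kappa=k-j+1$.

Let $N\ge5$, and let $v\in\Pi_f$ be fixed by $\Gamma_1(N)$. Write $\langle d\rangle$ for the action of an element of $\Gamma_0(N)$ with upper left entry $d$ modulo $N$. For $u$ coprime to $N$ and $\mathrm{Re}(s)\gg0$, put
\begin{equation}\label{eq:D}
 \mathcal D_u(s)=\sum_{\substack{d\ge1\\(d,N)=1}}d^{2k+2-2s}\sum_{q\in\Q^\times}\mathrm{sgn}(q)^j\,\bigl(\langle d/u\rangle v\bigr)(q)\,|q|^{2-s}.
\end{equation}

\begin{theorem}\label{thm:integral}
The series $\mathcal D_u$ has a meromorphic continuation, which is regular at $s=j+1$. We have
\[
 N^m\int_{\Gamma_1(N)\backslash\cH}\bigl\langle\omega_v,\mathrm{CG}_j((X-\tau Y)^m)\bigr\rangle\wedge F^{(m+2)}_{u/N}(\tau)\,d\tau
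 =C\,\frac{j!}{(-2\pi i)^j}\,\mathcal D_u(j+1),
\]
where $C\ne0$ is independent of $j$, $v$, $u$ and $N$.
\end{theorem}

\subsection{The differential form}

The minimal $\mathrm{SU}_2$-type of $\Pi_\infty$ is $\Sym^{2k+2}\C^2$. We write its elements as polynomials $Q(e_1,e_2)$. The pair $(v,Q)$ gives the automorphic function
\[
 f_{v,Q}(g)=\sum_{q\in F^\times}v(q)\,W_Q(\ba(q)g)
\]
on $\GL_2(\C)$. Put $g_y=\mathrm{diag}(y^{1/2},y^{-1/2})$ and $\beta=2\pi/\sqrt D$. Up to a constant independent of $Q$, the Whittaker function is
\begin{equation}\label{eq:W}
 W_Q(g_y)=y^{k+2}\int_0^\infty Q(\rho,\rho^{-1})\,e^{-\beta y(\rho^2+\rho^{-2})}\,\frac{d\rho}\rho .
\end{equation}
To see this, let $\Phi(x_1,x_2)=Q(x_1,x_2)e^{-\beta(|x_1|^2+|x_2|^2)}$. The Jacquet integral of the Godement section attached to $\Phi$ is
\[
 y\int_0^\infty\!\!\int_\C\Phi(\rho y^{1/2},x)\,e^{-\beta r(x-\bar x)}\,dx\,\frac{d\rho}{\rho},\qquad r=y^{1/2}/\rho.
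\]
Now use $\int_\C x^ne^{-\beta|x|^2-\beta r(x-\bar x)}dx=(\pi/\beta)\,r^ne^{-\beta r^2}$.

The complexified tangent space of $\SL_2(\C)/\mathrm{SU}_2$ at the origin is $\Sym^2\C^2$. The substitution $(X,Y,\bar X,\bar Y)\mapsto(e_2,-e_1,e_1,e_2)$ is an $\mathrm{SU}_2$-equivariant map $P\mapsto P^\sharp$ from $\cP$ to $\Sym^{2k}\C^2$. The Eichler--Shimura--Harder form is given by
\[
 \langle\omega_v(gZ),gP\rangle=f_{v,ZP^\sharp}(g)\qquad(g\in\SL_2(\C),\ Z\in\Sym^2\C^2).
\]
Indeed, $\Hom_{\mathrm{SU}_2}(\Sym^2\C^2\otimes\cP,\Pi_\infty)$ is one-dimensional.

For $\tau=x+iy$, put $g_\tau=\nn(x)g_y$. Then $(X-\tau Y)^m=y^{m/2}g_\tau(X-iY)^m$, and
\[
 \mathrm{CG}_j((X-iY)^m)^\sharp=\delta^{-j}\,i^{k-j}\,(e_1^2+e_2^2)^j(e_1-ie_2)^m .
\]
Comparing $\mathrm{SO}_2$-weights shows that the tangent vector $\partial/\partial\bar\tau$ at $i$ is a non-zero multiple of $(e_1-ie_2)^2$. Hence, up to a non-zero constant independent of $j$,
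\begin{equation}\label{eq:form}
 \bigl\langle\omega_v,\mathrm{CG}_j((X-\tau Y)^m)\bigr\rangle\wedge d\tau=y^\kappa f_{v,Q_j}(g_\tau)\frac{dx\,dy}{y^2},
\end{equation}
where $Q_j=(-\sqrt D)^{-j}(e_1^2+e_2^2)^j(e_1-ie_2)^{2\kappa}$.

\subsection{Unfolding}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By \cite[\S3.2]{LW}, the function $N^my^\kappa F^{(m+2)}_{u/N}(\tau)$ is the value at $s=j+1$ of the analytic continuation of
\[
 \frac1{(-4)^\kappa\pi}\sum_{(n_1,n_2)\equiv(0,u)\bmod N}
 \Bigl(\frac{y}{|n_1\tau+n_2|^2}\Bigr)^{s-k-1}\Bigl(\frac{|n_1\tau+n_2|}{n_1\tau+n_2}\Bigr)^{2\kappa}.
\]
We integrate this against \eqref{eq:form}, for $\mathrm{Re}(s)\gg0$. The pairs with greatest common divisor $d$ form one orbit under $\Gamma_1(N)$, so the integral unfolds to
\[
 \frac1{(-4)^\kappa\pi}\sum_{(d,N)=1}d^{2k+2-2s}\int_0^\infty\!\!\int_0^1f_{\langle d/u\rangle v,Q_j}(g_\tau)\,y^{s-k-3}\,dx\,dy.
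\]
The integral over $x$ keeps the Fourier terms with $\lambda(q)=0$, that is, with $q\in\Q^\times$. By \eqref{eq:W}, a term with $q>0$ contributes its Kirillov coefficient times $q^{2-s}I(s)$, where
\[
 I(s)=\Gamma(s)\beta^{-s}\int_0^\infty Q_j(\rho,\rho^{-1})(\rho^2+\rho^{-2})^{-s}\,\frac{d\rho}\rho.
\]
Substitute $x=(\rho^2-\rho^{-2})/2$, so that $(\rho-i\rho^{-1})^2=-2i(1+ix)$. Writing $s=j+1+2\epsilon$, we obtain
\[
 I(s)=(-\sqrt D)^{-j}\,\Gamma(s)\,\beta^{-s}\,2^{-2-2\epsilon}(-2i)^\kappa\int_{-\infty}^\infty(1+ix)^{\kappa-1-\epsilon}(1-ix)^{-1-\epsilon}\,dx .
\]
By Cauchy's beta integral, the last integral equals
\[
 \frac{\pi\,2^{\kappa-2\epsilon}\,\Gamma(1-\kappa+2\epsilon)}{\Gamma(1-\kappa+\epsilon)\,\Gamma(1+\epsilon)}.
\]
Since $\kappa\ge1$, this tends to $2^{\kappa-1}\pi$ as $\epsilon\to0$. Therefore
\[
 \frac{I(j+1)}{(-4)^\kappa\pi}=\frac{i^{k+1}\sqrt D}{16\pi}\cdot\frac{j!}{(-2\pi i)^j}.
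\]

For $q<0$, note that $\ba(-1)=i\cdot\mathrm{diag}(i,-i)$ sends $Q(e_1,e_2)$ to $(-1)^{k+1}Q(e_1,-e_2)$. After the change of variable $x\mapsto-x$, this multiplies $I(s)$ by $(-1)^{k+1+\kappa}=(-1)^j$.

So the unfolded integral is $(-4)^{-\kappa}\pi^{-1}I(s)\mathcal D_u(s)$. The original integral is entire in $s$, because $f_{v,Q_j}$ decreases rapidly. As $I(j+1)\ne0$, the theorem follows.
\end{proof}

\end{document}
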